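# A short proof of the shear-bend parametrization of $d$-pleated surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maloni, Martone, Mazzoli and Zhang proved that shear-bend coordinates identify the space of $d$-pleated surfaces, biholomorphically, with a domain lying over the Bonahon–Dreyer cone. We give a short proof. A four-point identity expresses the Anosov condition as linear growth of the real parts of the shears. Under the same growth condition, the Fock–Goncharov gluing formula converges and inverts the coordinate map. The proof needs no bending, train tracks, homology or transverse measures, and it does not assume the Bonahon–Dreyer theorem.

## 1. Introduction

Let $S=\mathbb H^2/\Gamma$ be a closed oriented hyperbolic surface with a maximal geodesic lamination $\lambda$. Let $d\ge2$ and $G=\mathrm{PGL}_d(\mathbb C)$.

**Previous results.** Thurston's shear coordinates identify Teichmüller space with a cone of real cocycles transverse to $\lambda$. Bonahon [B1] complexified them to parametrize pleated surfaces in $\mathbb H^3$. Bonahon and Dreyer [BD] extended the real coordinates to the Hitchin component, using the flag invariants of Fock and Goncharov [FG]. Maloni, Martone, Mazzoli and Zhang proved the common generalization [MMMZ, Theorem 4.15], which is Theorem 1 below.

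To my knowledge, theirs is the only proof. It starts from the Bonahon–Dreyer theorem and from Wang's regularity and stability theorems [W]. It realizes given coordinates by a generalized bending of a Hitchin representation [MMMZ, §§7–8]. It excludes all other coordinates by computing lengths of transverse measures as intersection numbers in train track homology [MMMZ, §§9–10].

**What is new.** We prove the same theorem, for every $d$ and every maximal $\lambda$. The two arguments just described are replaced by three steps.

1. We define an open convex cone $\mathcal C_{\rm gr}$ by a linear growth inequality. Its properties follow from a four-point identity (§5).
2. An equivariant Hölder configuration of flags is Anosov along $\lambda$ if and only if the real part of its coordinates lies in $\mathcal C_{\rm gr}$. One formula gives both directions (Proposition 10).
3. Every complex parameter over $\mathcal C_{\rm gr}$ is realized by gluing triangles directly, with no reference representation (Proposition 11).

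Hitchin representations enter only in §8, where connectedness shows that $\mathcal C_{\rm gr}$ is the Bonahon–Dreyer cone. No result of [MMMZ], [BD] or [W] is assumed.

**Borrowed ideas.** The spike estimate, the gap lemma and ordered products over plaques go back to Bonahon [B1, B2]. The slithering map, its expression as a product of conjugated unipotents, and the computation in Lemma 4 come from [BD], and appear in complex form in [MMMZ]. Linear estimates for shears along spikes also occur in [B1, BD]. Lemma 8 is the standard argument for dominated splittings. All of these are proved below.

The finite products in (7.1) are the monodromy formula of [FG]. Barman and Gupta [BG] use related approximants, taking Theorem 1 as known. Fenyes [Fe] relates uniform hyperbolicity to infinite ordered products for $\mathrm{SL}_2$.

## 2. Definitions and statement

*Leaves* and *plaques* are the leaves and complementary ideal triangles of the lift $\tilde\lambda\subset\mathbb H^2$. The set of endpoints of leaves is $\partial\tilde\lambda$. Leaves are parametrized by arc length, and the space of leaves is metrized through their endpoints.

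A plaque $T$ is *between* the plaques $P$ and $Q$ if it separates them. Travelling from $P$ to $Q$, one enters $T$ through a side $T^-$ and leaves through a side $T^+$. Their common vertex is the *pivot*. It lies on the traveller's left or right.

### Pleated surfaces

Complete flags $F_1,\dots,F_m$ in $\mathbb C^d$ are *generic* if $\sum F_j^{k_j}=\mathbb C^d$ whenever $\sum k_j=d$. A generic pair is called *transverse*.

A *configuration* is a homomorphism $\rho:\Gamma\to G$ together with a $\rho$-equivariant map $\xi$ from $\partial\tilde\lambda$ to flags, such that:

- the pair $\xi(g)=(\xi(g^+),\xi(g^-))$ is transverse and depends continuously on the oriented leaf $g$;
- the three flags at the vertices of each plaque are generic.

It is *Hölder* if $g\mapsto \xi(g)$ is locally Hölder.

Put $L_j(g)=\xi^j(g^+)\cap\xi^{d-j+1}(g^-)$. Using a partition of unity, choose a continuous family of norms $\|\cdot\|_x$ on $\mathrm{End}(\mathbb C^d)$, for $x\in\mathbb H^2$, with $\|\mathrm{Ad}(\rho(\gamma))X\|_{\gamma x}=\|X\|_x$. The configuration is a *$d$-pleated surface* if there are $C,\kappa>0$ such that
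$$\|X\|_{g(t)}\le Ce^{-\kappa t}\|X\|_{g(0)}\tag{2.1}$$
for all parametrized leaves $g$, all $t\ge0$, all $1\le i<d$ and all $X\in \mathrm{Hom}(L_{i+1}(g),L_i(g))$. By compactness, the choice of norms is irrelevant.

Lemma 8 shows that $\rho$ then determines $\xi$. So the $d$-pleated surfaces form a subset $\mathcal R\subset\mathrm{Hom}(\Gamma,G)$.

### Coordinates

For flags $F_j$, choose generators $v_j^a$ of $\Lambda^aF_j^a$, and write $[a,b,c]=v_1^a\wedge v_2^b\wedge v_3^c$. For positive integers with $a+b+c=d$, the *triple ratio* of a generic triple is
$$\tau_{abc}(F_1,F_2,F_3)=\frac{[a+1,b,c-1]}{[a-1,b,c+1]}\,\frac{[a,b-1,c+1]}{[a,b+1,c-1]}\,\frac{[a-1,b+1,c]}{[a+1,b-1,c]}.$$
Reordering the wedge factors in the same way in all six terms does not change it. The *double ratio* of two flags and two lines $[x],[y]$ is
$$D_i(F_1,F_2,[x],[y])=-\frac{v_1^i\wedge v_2^{d-i-1}\wedge x}{v_1^i\wedge v_2^{d-i-1}\wedge y}\;\frac{v_1^{i-1}\wedge v_2^{d-i}\wedge y}{v_1^{i-1}\wedge v_2^{d-i}\wedge x},\qquad 1\le i<d.$$

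A *slithering map* for a Hölder configuration assigns $\Sigma(g,h)\in\mathrm{SL}_d(\mathbb C)$ to each pair of leaves, so that:

- **(S1)** $\Sigma(g,g)=1$, $\Sigma(h,g)=\Sigma(g,h)^{-1}$, and $\Sigma(g,g')\Sigma(g',h)=\Sigma(g,h)$ if $g'$ separates $g$ from $h$.
- **(S2)** $\Sigma$ is Hölder on the pairs of leaves lying between any two given leaves.
- **(S3)** $\Sigma(g,h)$ is unipotent if $g$ and $h$ share an endpoint.
- **(S4)** $\Sigma(g,h)\xi(h)=\xi(g)$ if $g$ and $h$ are oriented in parallel.

It exists and is unique by Lemma 9. The *coordinates* $z=(\alpha,\theta)$ of the configuration take values in $\mathbb C/2\pi\mathrm i\mathbb Z$:
$$\theta_{abc}(x_1,x_2,x_3)=\log\tau_{abc}(\xi(x_1),\xi(x_2),\xi(x_3)),$$
$$\alpha_i(P,Q)=\log D_i\big(\xi(y_l),\xi(y_r),\xi^1(y),\Sigma(g,h)\xi^1(y')\big).$$
Here $x_1,x_2,x_3$ are the vertices of a plaque. The leaves $g,h$ are the facing sides of the distinct plaques $P,Q$, and $y,y'$ are the vertices opposite to them. The points $y_l,y_r$ are the left and right ends of $g$ as one leaves $P$.

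A *cocyclic pair* with values in an abelian group $V$ is a $\Gamma$-invariant pair $(\alpha,\theta)$ of $V$-valued functions, indexed as above, such that
$$\theta_{abc}(x_1,x_2,x_3)=\theta_{bca}(x_2,x_3,x_1)=-\theta_{bac}(x_2,x_1,x_3),\tag{2.2}$$
$$\alpha_i(Q,P)=\alpha_{d-i}(P,Q),\qquad \alpha_i(P,Q)=\alpha_i(P,T)+s_i(T^-,T^+)+\alpha_i(T,Q).\tag{2.3}$$
In the last relation $T$ is any plaque between $P$ and $Q$. Its vertices are labelled so that $T^-=x_1x_2$ and $T^+=x_2x_3$, and
$$s_i(T^-,T^+)=\begin{cases}\ \ \sum_{b=i}\theta_{abc}(x_1,x_2,x_3)&\text{if the pivot is on the left},\\ -\sum_{b=d-i}\theta_{abc}(x_1,x_2,x_3)&\text{if it is on the right.}\end{cases}$$
(A left pivot is the case $x_3\prec x_2\prec x_1$ of [MMMZ].)

Cocyclic pairs form a group $\mathcal Y(V)$, and
$$\mathcal Y(\mathbb C/2\pi\mathrm i\mathbb Z)=\mathcal Y(\mathbb R)\oplus\mathrm i\,\mathcal Y(\mathbb R/2\pi\mathbb Z).$$
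This is a complex Lie group, and a map into it is holomorphic exactly when all its entries $\alpha_i(P,Q)$ and $\theta_{abc}(x_1,x_2,x_3)$ are holomorphic (see Lemma 6).

Let $\mathcal N$ be the space of triples $(F_1,F_2,L)$, where $F_1,F_2$ are transverse flags and the line $L$ lies in no hyperplane $F_1^{j-1}+F_2^{d-j}$. The group $G$ acts simply transitively on $\mathcal N$.

Finally, let $\mathcal C$ be the set of coordinates of Hitchin representations $\Gamma\to\mathrm{PGL}_d(\mathbb R)$. By definition, this is the image of the Bonahon–Dreyer map.

> **Theorem 1** ([MMMZ]). Fix a plaque $O$ with vertices $x_1,x_2,x_3$. The set $\mathcal R$ is open in the smooth locus of $\mathrm{Hom}(\Gamma,G)$, the set $\mathcal C$ is an open convex cone in $\mathcal Y(\mathbb R)$, and
> $$\mathrm{sb}(\rho)=\big((\alpha,\theta),\ (\xi(x_1),\xi(x_2),\xi^1(x_3))\big)$$
> defines a $G$-equivariant biholomorphism
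> $$\mathrm{sb}:\mathcal R\longrightarrow\big(\mathcal C+\mathrm i\,\mathcal Y(\mathbb R/2\pi\mathbb Z)\big)\times\mathcal N .$$
> In particular, it induces a homeomorphism $\mathcal R/G\to\mathcal C+\mathrm i\,\mathcal Y(\mathbb R/2\pi\mathbb Z)$ extending the Bonahon–Dreyer map.

### Results used without proof

We use five standard facts.

- **(E1)** [BS, CEG, EM] There are finitely many $\Gamma$-orbits of plaques. A geodesic segment with endpoints in plaques meets $\tilde\lambda$ in a set of length zero. On this set, the direction of the leaves is a Lipschitz function.
- **(E2)** [FG, §9] The triple ratios give a bijection from $G$-orbits of generic triples of flags onto $(\mathbb C^*)^{(d-1)(d-2)/2}$.
- **(E3)** [L], [FG, Theorems 1.15 and 9.1] A Hitchin representation has a continuous equivariant map $\xi$ from $\partial\mathbb H^2$ to real flags that satisfies (2.1). Any three distinct points have generic flags with positive triple ratios. Also $D_i(\xi(x),\xi(x'),\xi^1(y),\xi^1(y'))>0$ whenever $\{x,x'\}$ separates $y$ from $y'$.
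- **(E4)** [G, §1.2] For $\mathbb K=\mathbb R$ or $\mathbb C$, the representations with discrete centralizer form an open subset of $\mathrm{Hom}(\Gamma,\mathrm{PGL}_d(\mathbb K))$. It is a $\mathbb K$-analytic manifold of dimension $N=(d^2-1)(2\,\mathrm{genus}(S)-1)$.
- **(E5)** [GH, Chapter 0] An injective holomorphic map between complex manifolds of the same dimension is a biholomorphism onto an open subset.

## 3. Three lemmas on the lamination

Let $c_P$ be the center of the plaque $P$. It lies within distance $1$ of each side of $P$. The point of a side closest to $c_P$ is the *midpoint* of that side.

For $P\ne Q$, let $K(P,Q)$ be the set of leaves separating $P$ from $Q$. Orient these leaves towards the traveller's left, so that $P$ lies on their left. Identify $K(P,Q)$ with the compact set $k\cap\tilde\lambda$, where $k=[c_P,c_Q]$, and order it from $P$ to $Q$. Its gaps are the intervals $k\cap T$ for $T$ between $P$ and $Q$. Denote their lengths by $\ell_T$.

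By (E1) and transversality, this identification is bi-Lipschitz, and sides of plaques are dense in $K(P,Q)$. For fixed $P$, the sets $K(P,Q)$ form an open cover of the space of leaves. Any two leaves lie in a common $K(P,Q)$ for suitable $P,Q$.

Write $[P,Q]$ for the set consisting of $P$, $Q$ and the plaques between them.

**Lemma 1.** Any three plaques $P,Q,Q'$ have a *median* $M\in[P,Q]\cap[P,Q']\cap[Q,Q']$.

*Proof.* If $P\in[Q,Q']$, take $M=P$. Otherwise $K(P,Q)\cap K(P,Q')$ is nonempty, compact and open in $K(P,Q)$. Its last leaf $g$ therefore begins a gap or is the last leaf of $K(P,Q)$. Let $M$ be the plaque that $k$ enters at $g$. Each of $Q,Q'$ equals $M$ or lies behind one of the other two sides of $M$. By the choice of $g$, they do not lie behind the same side. ∎

For $T$ between $P$ and $Q$, let $r_T$ be the signed distance along $T^-$ from its midpoint to $k\cap T^-$, counted positively towards the pivot.

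**Lemma 2.** For fixed $P,Q$, the ratio $e^{-r_T}/\ell_T$ is bounded above and below by positive constants. Moreover $\sum_T\ell_T^\nu<\infty$ for every $\nu>0$.

*Proof.* Put $T$ in the upper half-plane with vertices $0,1,\infty$, with pivot $\infty$ and $T^-=(0,\infty)$. Then $k\cap T^-=\mathrm ie^{r_T}$, and the hyperbolic sine of the distance from this point to $T^+$ is $e^{-r_T}$. The sine rule gives
$$e^{-r_T}=\sinh\ell_T\,\sin\beta_T,$$
where $\beta_T$ is the angle between $k$ and $T^+$. By compactness, $\sin\beta_T$ is bounded away from $0$. This proves the first claim and shows that $r_T$ is bounded below.

Fix $r\in\mathbb R$. On every oriented side of every plaque, mark the point at signed distance $r$ from the midpoint. Counted with multiplicity, the marked points form a fixed finite number of $\Gamma$-orbits. So the number of them within distance $1$ of $k$ is bounded independently of $r$. This bounds the number of $T$ with $r_T\in[r,r+1]$. Hence $\sum_T e^{-\nu r_T}<\infty$. ∎

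**Lemma 3.** Let $K=K(P,Q)$, with first leaf $g_0$.

(a) A Hölder map $\phi$ from $K$ to a metric space with $\phi(T^-)=\phi(T^+)$ for all $T$ is constant.

(b) Suppose $n_T\in\mathrm{SL}_d(\mathbb C)$ and $\|n_T-1\|\le C\ell_T^\nu$ for some $C,\nu>0$. Then the ordered product $\Pi(g)=\prod_{T<g}n_T$ converges as a limit of finite subproducts, uniformly over all families $(n_T)$ with the same $C,\nu$. The map $\Pi$ is Hölder on $K$.

(c) In the situation of (b), let $E$ be a Hölder map from $K$ to $\mathrm{SL}_d(\mathbb C)$ or $G$ with $E(T^+)=E(T^-)n_T$ for all $T$. Then $E(g)=E(g_0)\Pi(g)$.

*Proof.* (a) Let $\phi$ have Hölder exponent $\nu\le1$. Remove finitely many gaps from the convex hull of $K$. By (E1), the length of each remaining interval $I$ is the sum of the lengths of the gaps in it. Thus $|I|^\nu\le\sum_{k\cap T\subset I}\ell_T^\nu$. It follows that
$$\operatorname{diam}\phi(K)\le C\sum_I|I|^\nu\le C\sum_{T\text{ not removed}}\ell_T^\nu,$$
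which is arbitrarily small by Lemma 2.

(b) Put $B=\prod_T(1+C\ell_T^\nu)<\infty$. Inserting one more factor $n_T$ into a finite subproduct changes it by at most $BC\ell_T^\nu$. This gives uniform convergence. For $g<h$ it also gives
$$\|\Pi(g)-\Pi(h)\|\le BC\sum_{g<T<h}\ell_T^\nu\le BC\,|g-h|^{\nu/2}\sum_T\ell_T^{\nu/2}.$$

(c) Apply (a) to $E\,\Pi^{-1}$. ∎

## 4. One triangle

Let $F^+$ and $F^-$ be the flags of the ordered bases $(e_1,\dots,e_d)$ and $(e_d,\dots,e_1)$. Let $U^\pm$ be their unipotent stabilizers. Define two lines and an involution $w\in G$ by
$$p=\Big[\sum e_j\Big],\qquad q=\Big[\sum(-1)^je_j\Big],\qquad we_j=(-1)^je_{d+1-j}.$$
Then $w$ exchanges $F^+$ with $F^-$, and $p$ with $q$. The map $x\mapsto x^*=wx^{-1}w$ reverses products in $G$.

For diagonal $A\in G$, put $\chi_i(A)=A_{ii}/A_{i+1,i+1}$. Then $\chi_i(A^*)=\chi_{d-i}(A)$. Directly from the definition,
$$D_i(F^+,F^-,[x],[y])=-\frac{y_i/y_{i+1}}{x_i/x_{i+1}},\qquad\text{so}\qquad D_i(F^+,F^-,p,Aq)=\chi_i(A).\tag{4.1}$$

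Suppose the vertices of a plaque $T$ carry a generic triple of flags. For a side $g$ of $T$, the *frame* $f_T(g)\in G$ is the element that sends

- $F^+$ and $F^-$ to the flags at the left and right ends of $g$, as one leaves $T$ through $g$;
- $p$ to the line of the flag at the opposite vertex.

For any other leaf $g$, or plaque $Q$, we write $f_T(g)$ or $f_T(Q)$ for the frame of the side of $T$ facing it.

For $T$ between $P$ and $Q$, define the *turn matrix* $m_T$ by
$$f_T(Q)=f_T(P)\,w\,m_T.\tag{4.2}$$
It depends only on $T^-$, $T^+$ and the $G$-orbit of the triple. Reversing the direction of travel replaces $m_T$ by $m_T^*$.

**Lemma 4.** The matrix $m_T$ is a holomorphic function of the triple ratios $e^\theta$ of $T$, and it is real when they are real. It factors as $m_T=u_T\delta_T$, where $\delta_T$ is diagonal with
$$\chi_i(\delta_T)=\exp s_i(T^-,T^+),$$
and $u_T\in U^+$ for a left pivot, $u_T\in U^-$ for a right pivot.

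*Proof.* Assume the pivot is on the left. The other case follows by applying $*$ and the symmetry $\tau_{abc}(F_1,F_2,F_3)=\tau_{cba}(F_3,F_2,F_1)^{-1}$.

Normalize so that $f_T(P)w=1$. The flags at $(x_1,x_2,x_3)$ are then $(F^-,F^+,F)$ with $F^1=q$. By (E2), the triple ratios map the manifold of such flags $F$ bijectively onto $(\mathbb C^*)^{(d-1)(d-2)/2}$. This map is holomorphic and commutes with complex conjugation. By (E5), so does its inverse. Since $m_T$ sends $(F^+,F^-,p)$ to $(F^+,F,[e_d])$, the first claim follows.

As $m_T$ fixes $F^+$, we can write $m_T=u\delta$ with $u\in U^+$ and $\delta$ diagonal. Then
$$uF^-=F,\qquad [ue_d]=q,\qquad [u^{-1}e_d]=\delta p.$$
Choose $v_1^1=e_d$ and $v_3^c=uv_1^c$, and put $\Delta_b(a)=v_2^b\wedge v_1^a\wedge v_3^{d-a-b}$. The matrix $u$ has determinant $1$ and fixes each $v_2^b$. Applying $u^{-1}$ therefore gives
$$\Delta_b(0)=\Delta_b(d-b),\qquad \Delta_b(1)=(-1)^{d-b-1}\,v_2^b\wedge v_1^{d-b-1}\wedge u^{-1}e_d.$$
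The product of the triple ratios with middle index $i$ telescopes. By these two identities,
$$\prod_{a+c=d-i}\tau_{aic}=\frac{\Delta_i(d-i-1)}{\Delta_i(1)}\cdot\frac{\Delta_{i-1}(1)}{\Delta_{i-1}(d-i)}=D_i(F^+,F^-,[ue_d],[u^{-1}e_d]).$$
By (4.1), the right side is $D_i(F^+,F^-,q,\delta p)=\chi_i(\delta)$. ∎

Given $(\alpha,\theta)$, let $A(P,Q)\in G$ be the diagonal element with $\chi_i(A(P,Q))=\exp\alpha_i(P,Q)$. By Lemma 4, the relations (2.3) say exactly that
$$A(Q,P)=A(P,Q)^*,\qquad A(P,Q)=A(P,T)\,\delta_T\,A(T,Q).\tag{4.3}$$
For $T$ between $P$ and $Q$, we also put
$$n_T=A(P,T)\,u_T\,A(P,T)^{-1}\in U^\pm\subset\mathrm{SL}_d(\mathbb C).\tag{4.4}$$

## 5. The growth cone

**Lemma 5 (four-point identity).** If a leaf $g$ separates the plaques $P,P'$ from the plaques $Q,Q'$, then every cocyclic pair satisfies
$$\alpha(P,Q)-\alpha(P',Q)=\alpha(P,Q')-\alpha(P',Q').$$

*Proof.* Let $M$ be a median of $P,P',Q$. Since $M\in[P,P']$, it lies on the same side of $g$ as $P$. So $Q$ and $Q'$ lie behind the same side of $M$. By (2.3),
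$$\alpha(P,Q)-\alpha(M,Q)=\alpha(P,Q')-\alpha(M,Q').$$
The same holds with $P'$ in place of $P$. Subtract the two equations. ∎

Call $(P,Q,t)$ an *$R$-crossing* if some parametrized leaf $g$ has $P$ on its left and $Q$ on its right, with
$$\operatorname{dist}(c_P,g(0))\le R,\qquad \operatorname{dist}(c_Q,g(t))\le R.$$

Every large enough ball contains the center of a plaque. So we can fix $R_0$ such that each point of each leaf is within $R_0$ of a center on either side of that leaf. Call a pair of plaques *short* if their centers are at most $2R_0+1$ apart. For any bound on the distance between centers, there are only finitely many $\Gamma$-orbits of pairs.

Let $(P,Q,t)$ be an $R$-crossing along $g$, and put $J=\lfloor|t|\rfloor+1$. For $0\le j\le J$, choose plaques $P_j$ and $Q_j$ on the left and right of $g$, with centers within $R_0$ of $g(jt/J)$. Replace $P$ successively by $P_0,\dots,P_J$ and apply Lemma 5 at each step. This gives
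$$\alpha(P,Q)=\alpha(P,Q_0)-\alpha(P_0,Q_0)+\sum_{j=0}^{J-1}\big[\alpha(P_j,Q_j)-\alpha(P_{j+1},Q_j)\big]+\alpha(P_J,Q).\tag{5.1}$$
In the first and last terms on the right, the centers are at most $R+R_0$ apart. All other pairs on the right are short.

**Lemma 6.** Let $\mathcal M$ be the abelian group generated by the symbols $\alpha_i(P,Q)$ and $\theta_{abc}(x_1,x_2,x_3)$, subject to $\Gamma$-invariance, (2.2) and (2.3). Then $\mathcal M$ is finitely generated.

*Proof.* Work modulo the finitely generated subgroup spanned by all $\theta$'s and by the $\alpha$'s of short pairs. We must show that every $\alpha(T,T')$ vanishes. By (5.1), $\alpha$ vanishes on $(R_0+1)$-crossings. By (2.3), $\alpha$ is now additive. Subdividing $[c_T,c_{T'}]$, we may therefore assume that a segment of length at most $1$ joins $T$ to $T'$.

Let $g$ be a leaf crossing this segment at a point $x$. Choose $P$ on the same side of $g$ as $T$, and $Q$ on the other side, with centers within $R_0$ of $x$. By Lemma 5,
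$$\alpha(T,T')=\alpha(T,Q)+\alpha(P,T')-\alpha(P,Q).$$
The pair $(P,Q)$ is short. The side of $T'$ facing $P$ meets the segment, so it passes within $R_0+1$ of $c_P$. It also passes within $1$ of $c_{T'}$. Hence $(P,T',t)$ is an $(R_0+1)$-crossing for some $t$. The same argument applies to $(T,Q)$. So all three terms vanish. ∎

We have $\mathcal Y(V)=\mathrm{Hom}(\mathcal M,V)$. Hence $\mathcal Y(\mathbb R)$ has finite dimension $\operatorname{rank}\mathcal M$. Likewise $\mathcal Y(\mathbb C/2\pi\mathrm i\mathbb Z)$ is the product of $(\mathbb C/2\pi\mathrm i\mathbb Z)^{\operatorname{rank}\mathcal M}$ and a finite group. This gives the complex structure described in §2.

**Definition.** The *growth cone* $\mathcal C_{\rm gr}$ consists of those $(\alpha,\theta)\in\mathcal Y(\mathbb R)$ for which there are $\kappa>0$ and constants $C_R$ such that
$$\operatorname{sgn}(t)\,\alpha_i(P,Q)\ge\kappa|t|-C_R\tag{5.2}$$
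for all $i$, all $R$ and all $R$-crossings $(P,Q,t)$. Put
$$\Omega=\mathcal C_{\rm gr}+\mathrm i\,\mathcal Y(\mathbb R/2\pi\mathbb Z).$$

**Lemma 7.** The set $\mathcal C_{\rm gr}$ is an open convex cone. For $z\in\Omega$ and fixed $P\neq Q$, there are $C,\kappa>0$, locally uniform in $z$, such that
$$\|n_T-1\|\le C\ell_T^\kappa\quad\text{for all $T$ between $P$ and $Q$.}$$

*Proof.* Condition (5.2) is preserved by sums and positive multiples. Fix a norm on $\mathcal Y(\mathbb R)$. By (5.1), every $z=(\alpha,\theta)\in\mathcal Y(\mathbb R)$ satisfies
$$|\alpha_i(P,Q)|\le(C'|t|+C'_R)\,\|z\|$$
on $R$-crossings, with $C'$ independent of $R$. So (5.2) persists under small perturbations, with locally uniform constants. In particular $\mathcal C_{\rm gr}$ is open.

Now let $z\in\Omega$, and put $R=\operatorname{dist}(c_P,c_Q)+1$. By Lemma 2, only finitely many $T$ have $r_T\le0$. We may ignore them, since each $n_T$ is continuous in $z$.

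If $T$ has a left pivot, then $(P,T,-r_T)$ is an $R$-crossing along $T^-$. So $|\chi_i(A(P,T))|\le Ce^{-\kappa r_T}$ for all $i$. In this case $u_T\in U^+$. Conjugation by $A(P,T)$ multiplies each entry above the diagonal by a nonempty product of the numbers $\chi_i(A(P,T))$.

If $T$ has a right pivot, then $(P,T,r_T)$ is an $R$-crossing and $u_T\in U^-$. The same statements hold with $\chi_i^{-1}$ and the entries below the diagonal.

By $\Gamma$-invariance, there are only finitely many matrices $u_T$, each continuous in $z$. Therefore $\|n_T-1\|\le Ce^{-\kappa r_T}$, and Lemma 2 finishes the proof. ∎

## 6. From configurations to coordinates

**Lemma 8.** A $d$-pleated surface $(\rho,\xi)$ is Hölder, and $\rho$ determines $\xi$.

*Proof.* Consider the line bundles $\mathrm{Hom}(L_j,L_i)$ over the compact space of unit vectors tangent to $\lambda$.

- For $i<j$, they are tensor products of the bundles in (2.1), so they are exponentially contracted.
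- For $i>j$, they are the duals of these, so they are exponentially expanded.
- For $i=j$, the identity is an invariant section, with norm bounded above and below.

By compactness, the norm of an endomorphism is uniformly comparable to the largest norm of its components. Hence
$$\{X:\|X\|_{g(t)}\to0\text{ as }t\to+\infty\}=\bigoplus_{i<j}\mathrm{Hom}(L_j(g),L_i(g)).$$
The left side depends only on $\rho$ and $g$, and the right side determines $\xi(g^+)$.

Next let $g,h$ be parametrized leaves. If $\xi(h^+)$ is transverse to $\xi(g^-)$, then $\xi(h^+)=(1+X)\xi(g^+)$ for a unique $X\in\bigoplus_{i>j}\mathrm{Hom}(L_j(g),L_i(g))$. By continuity and cocompactness, there is $\varepsilon>0$ with the following property: whenever $\operatorname{dist}(\dot g(t),\dot h(t))\le\varepsilon$, this $X$ exists and $\|X\|_{g(t)}\le1$.

Suppose $0<\eta=\operatorname{dist}(\dot g(0),\dot h(0))\le\varepsilon$. The time-$t$ geodesic flow is $e^{|t|}$-Lipschitz, so we may take $t=\log(\varepsilon/\eta)$. Expansion gives
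$$\|X\|_{g(0)}\le Ce^{-\kappa t}=C(\eta/\varepsilon)^\kappa.$$
Thus $\xi(g^+)$ is locally Hölder in $g$. Reversing orientations gives the same for $\xi(g^-)$. ∎

**Lemma 9.** A Hölder configuration has a unique slithering map, and this map is equivariant.

*Proof.* Work in $K=K(P,Q)$. For $T$ between $P$ and $Q$, let $\sigma_T$ be the unique unipotent matrix that fixes the flag at the pivot and sends $\xi(T^+)$ to $\xi(T^-)$. It is a smooth function of these two transverse pairs, and it equals $1$ when they coincide. The pairs range over a compact set. So $\|\sigma_T-1\|\le C\ell_T^\nu$ for some $C,\nu>0$.

Let $\Pi$ be the ordered product of the $\sigma_T$ given by Lemma 3(b). For $g,h\in K$, put $\Sigma(g,h)=\Pi(g)^{-1}\Pi(h)$. This involves only the plaques between $g$ and $h$. Exchanging $P$ and $Q$ reverses their order and inverts each $\sigma_T$. So $\Sigma(g,h)$ does not depend on $P,Q$. It is equivariant and satisfies (S1) and (S2).

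If $g$ and $h$ share an endpoint $x$, then every plaque between them has pivot $x$. All factors then lie in the unipotent stabilizer of $\xi(x)$, which gives (S3). The Hölder map $h\mapsto\Pi(h)\xi(h)$ takes equal values at $T^-$ and $T^+$. It is constant by Lemma 3(a), which gives (S4).

Conversely, (S3) and (S4) force $\Sigma(T^-,T^+)=\sigma_T$. Uniqueness then follows from (S1), (S2) and Lemma 3(c). ∎

Fix a Hölder configuration, with coordinates $(\alpha,\theta)$. Transport the frames of a plaque $P$ to all leaves by setting
$$E_P(g)=\Sigma(g,g_0)f_P(g_0),\qquad\text{where $g_0$ is the side of $P$ facing $g$.}$$
This is Hölder on each $K(P,Q)$, where it sends $(F^+,F^-)$ to $\xi(g)$. Also $E_{\gamma P}(\gamma g)=\rho(\gamma)E_P(g)$. We claim that
$$E_Q(g)\,w=E_P(g)\,A(P,Q)\qquad\text{for all }g\in K(P,Q).\tag{6.1}$$
By (S1), it suffices to check this at $g=g_0$. There $E_P(g_0)^{-1}E_Q(g_0)w$ fixes $F^+$ and $F^-$, so it is diagonal. By (4.1), its characters $\chi_i$ are the double ratios that define $\alpha_i(P,Q)$. This proves (6.1).

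Let $T$ be between $P$ and $Q$. By (4.2), the conjugate of $u_T$ by $f_T(P)w$ is unipotent, fixes the flag at the pivot, and sends $\xi(T^-)$ to $\xi(T^+)$. Thus
$$\Sigma(T^+,T^-)\,f_T(P)w=f_T(P)w\,u_T.\tag{6.2}$$
Together with (6.1) for the pair $(P,T)$, this gives
$$E_P(T^-)=f_T(P)\,w\,A(P,T)^{-1},\qquad E_P(T^+)=E_P(T^-)\,n_T=f_T(Q)\,\delta_T^{-1}A(P,T)^{-1}.\tag{6.3}$$

It follows that *the coordinates form a cocyclic pair.* Indeed, $\Gamma$-invariance and (2.2) are immediate from the definitions. Exchanging $P$ and $Q$ in (6.1) gives the first relation in (4.3). Applying (6.1) at $T^+$ to both $(P,Q)$ and $(T,Q)$ gives $E_P(T^+)A(P,Q)=f_T(Q)A(T,Q)$. By (6.3), this is the second relation in (4.3).

**Proposition 10.** A Hölder configuration is a $d$-pleated surface if and only if its coordinates lie in $\Omega$.

*Proof.* Let $Z_i$ be the elementary matrix that sends $e_{i+1}$ to $e_i$. Let $(P,Q,t)$ be an $R$-crossing along $g$, and put
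$$X=\mathrm{Ad}(E_P(g))Z_i,\qquad X'=\mathrm{Ad}(E_Q(g)w)Z_i.$$
Then $X$ spans $\mathrm{Hom}(L_{i+1}(g),L_i(g))$. By (6.1), $X'=e^{\alpha_i(P,Q)}X$.

Consider the triples consisting of a plaque, a leaf, and a point of that leaf within $R$ of the center of the plaque. They form a compact set modulo $\Gamma$. By continuity and equivariance, $\log\|X\|_{g(0)}$ and $\log\|X'\|_{g(t)}$ are therefore bounded in absolute value, uniformly over all $R$-crossings. Hence
$$\log\frac{\|X\|_{g(0)}}{\|X\|_{g(t)}}=\operatorname{Re}\alpha_i(P,Q)+O_R(1).\tag{6.4}$$

Suppose (2.1) holds. Apply it to the segment between $g(0)$ and $g(t)$, starting from the earlier endpoint. Then (6.4) gives (5.2) for $\operatorname{Re}\alpha$.

Conversely, for every parametrized leaf $g$ and every $t>0$ there is an $R_0$-crossing $(P,Q,t)$ along $g$. So (5.2) and (6.4) give (2.1). ∎

## 7. From coordinates to configurations

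**Proposition 11.** For every $z\in\Omega$ and $o\in\mathcal N$, there is a unique Hölder configuration $(\rho,\xi)$ with coordinates $z$ and with $(\xi(x_1),\xi(x_2),\xi^1(x_3))=o$ at the base plaque $O$. Each $\rho(\gamma)$ depends holomorphically on $(z,o)$. It lies in $\mathrm{PGL}_d(\mathbb R)$ if $z\in\mathcal C_{\rm gr}$ and $o$ is real.

*Proof.* The matrices $A(P,Q)$, $m_T$ and $n_T$ depend only on $z$. By Lemmas 7 and 3(b), for each plaque $P$ and leaf $g$ we can form the ordered product
$$\Pi_P(g)=\prod_{T\text{ between }P\text{ and }g}n_T .$$
It is locally Hölder in $g$. It is holomorphic in $z$, because the convergence is locally uniform.

**Uniqueness.** For any configuration as in the statement, (6.3) and Lemma 3(c) give $E_O(g)=f_O(g)\Pi_O(g)$ for every leaf $g$. The frames of $O$ are determined by $o$ and $\theta$. So $(z,o)$ determines $\xi$. It then determines $\rho$, since $G$ acts freely on $\mathcal N$.

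**Existence, step 1: gluing matrices.** For $P\ne Q$, let $g_1$ be the last leaf of $K(P,Q)$, and put $W(P,Q)=\Pi_P(g_1)A(P,Q)$. Substituting (4.4) into a finite subproduct and using (4.3), we obtain
$$W(P,Q)=\lim\ A(P,T_1)\,m_{T_1}\,A(T_1,T_2)\,m_{T_2}\cdots m_{T_j}\,A(T_j,Q).\tag{7.1}$$
The limit is over finite sets $T_1<\dots<T_j$ that exhaust the plaques between $P$ and $Q$. Applying $*$ to these products, or splitting them at a plaque $T$ between $P$ and $Q$, gives
$$W(Q,P)=W(P,Q)^*,\qquad W(P,Q)=W(P,T)\,m_T\,W(T,Q).\tag{7.2}$$

**Step 2: flags on plaques.** A *placement* of a plaque is a generic triple of flags at its vertices with triple ratios $e^\theta$. By (E2) and (2.2), placements exist, and $G$ permutes those of a given plaque simply transitively. Say that placements of $P\neq Q$ *match* if
$$f_Q(P)\,w=f_P(Q)\,W(P,Q).\tag{7.3}$$
For $P=Q$, matching means equality.

Matching is a $G$-equivariant bijection between the placements of $P$ and those of $Q$. By (7.2), it is symmetric. By (7.2) and (4.2), if $T\in[P,Q]$, the bijection for $(P,Q)$ is the composite of those for $(P,T)$ and $(T,Q)$. So if two of these three pairs match, the third does too.

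Place $O$ according to $o$, and place every other plaque so that it matches $O$. Given $P,Q$, let $M$ be a median of $O,P,Q$. Then $M$ matches both $P$ and $Q$, so $P$ matches $Q$. Thus all pairs match, and such a family of placements is unique up to the action of $G$.

Since $z$ is $\Gamma$-invariant, precomposing this family with $\gamma\in\Gamma$ gives another such family. It differs from the first by a unique element $\rho(\gamma)\in G$, and $\rho$ is a homomorphism. If $g$ is the side $x_1x_2$ of $O$, then
$$\rho(\gamma)=f_{\gamma O}(\gamma g)\,f_O(g)^{-1}.$$
By (7.3) and (4.2), this is a finite product of $f_O(g)^{\pm1}$, $W(O,\gamma O)$, turn matrices and copies of $w$. This proves the claims about holomorphy and reality.

**Step 3: flags on all leaves.** Put $\hat E_P(g)=f_P(g)\Pi_P(g)$. Assign the flags $\hat E_P(g)F^+$ and $\hat E_P(g)F^-$ to the left and right ends of $g$, as seen from $P$. These flags are transverse and locally Hölder in $g$.

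By (7.3), (4.2) and (4.4), the formulas (6.3) hold with $\hat E_P$ in place of $E_P$. So on every side of every plaque, the assigned flags are those of the placement of that plaque. Since sides are dense, the assignment is independent of $P$ and is $\rho$-equivariant.

Suppose two leaves $g,h$ share an endpoint $x$. Choose $P,Q$ with $g<h$ in $K(P,Q)$. All plaques between $g$ and $h$ have pivot $x$. Hence $\hat E_P(g)^{-1}\hat E_P(h)$ lies in $U^+$ if $x$ is on the left, and in $U^-$ if $x$ is on the right. So $g$ and $h$ assign the same flag to $x$.

We have therefore defined a map $\xi$ on $\partial\tilde\lambda$. The pair $(\rho,\xi)$ is a Hölder configuration with triple ratios $e^\theta$.

**Step 4: its shears.** Let $\Sigma$ be its slithering map, and let $g_0,g_1$ be the first and last leaves of $K(P,Q)$. By (6.2), and by (6.3) for $\hat E_P$, we have $\hat E_P(T^+)=\Sigma(T^+,T^-)\hat E_P(T^-)$. So $\Sigma(g_0,g)\hat E_P(g)$ is constant on $K(P,Q)$ by Lemma 3(a). That is, $\hat E_P=E_P$.

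Now (7.3) reads $E_Q(g_1)w=E_P(g_1)A(P,Q)$, where $A(P,Q)$ is the matrix prescribed by $z$. Comparing with (6.1), we see that the shears of the configuration are the prescribed $\alpha(P,Q)$. ∎

## 8. Proof of Theorem 1

By Lemma 8 and Propositions 10 and 11, the map $\mathrm{sb}$ is a bijection $\mathcal R\to\Omega\times\mathcal N$. It is $G$-equivariant by construction, and its inverse
$$\Phi:\Omega\times\mathcal N\longrightarrow\mathrm{Hom}(\Gamma,G)$$
is holomorphic. It remains to show that $\mathcal C=\mathcal C_{\rm gr}$, and that $\Phi$ is a biholomorphism onto an open set.

**Hitchin representations have coordinates in $\mathcal C_{\rm gr}$.** By (E3), a Hitchin representation lies in $\mathcal R$. So it suffices to show that its coordinates lie in $\mathcal Y(\mathbb R)$. Its flags are real, hence so are its frames and slithering map. Its triple ratios are positive. We must show that $\chi_i(A(P,Q))>0$.

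For a real line $[x]$ with no zero coordinate, let $\operatorname{sgn}_i[x]$ be the sign of $x_i/x_{i+1}$. Let $g$ be a side of a plaque $T$, and let $y\in\partial\mathbb H^2$ not be an endpoint of $g$. By (E3) and (4.1), all the signs of $f_T(g)^{-1}\xi^1(y)$ are $-1$ if $g$ separates $y$ from $T$. Comparing with such a point, they are all $+1$ otherwise. Applying $w$ exchanges these two sign patterns.

Now let $y$ be the vertex of $Q$ opposite to the side facing $P$. The function
$$\epsilon(g)=\operatorname{sgn}_i\big(E_P(g)^{-1}\xi^1(y)\big)$$
is defined on $K(P,Q)$, by genericity. It is locally constant, hence Lipschitz. Since $\chi_i(\delta_T)>0$, the formulas (6.3) give
$$\epsilon(T^-)=-\operatorname{sgn}\chi_i(A(P,T))=\epsilon(T^+).$$
So $\epsilon$ is constant by Lemma 3(a). It equals $-1$ at the first leaf. By (6.1), it equals $-\operatorname{sgn}\chi_i(A(P,Q))$ at the last leaf. Hence $\chi_i(A(P,Q))>0$, and $\mathcal C\subset\mathcal C_{\rm gr}$.

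**Every point of $\mathcal C_{\rm gr}$ comes from a Hitchin representation.** Write one Hitchin representation as $\Phi(z_0,o)$, with $z_0\in\mathcal C_{\rm gr}$ and $o$ real. By Proposition 11 and convexity, $\Phi(\mathcal C_{\rm gr}\times\{o\})$ is a connected subset of $\mathrm{Hom}(\Gamma,\mathrm{PGL}_d(\mathbb R))$. By definition, the Hitchin representations form a union of connected components of this space. So this subset consists of Hitchin representations, and $\mathcal C=\mathcal C_{\rm gr}$.

**The map $\Phi$ is a biholomorphism onto an open set.** Every $\rho\in\mathcal R$ has trivial centralizer, because $\mathrm{sb}$ is equivariant and $G$ acts freely on $\mathcal N$. So $\Phi$ takes values in the $N$-dimensional complex manifold of (E4). Its domain has complex dimension
$$N'=\operatorname{rank}\mathcal M+d^2-1.$$
Since $\Phi$ is injective and continuous, invariance of domain gives $N'\le N$.

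Restrict $\Phi$ to $\mathcal C\times\mathcal N(\mathbb R)$, where $\mathcal N(\mathbb R)$ is the set of real points of $\mathcal N$. This is a smooth map from a real $N'$-manifold to the real $N$-manifold of (E4). Its image contains all Hitchin representations, which form a nonempty open subset. By Sard's theorem, $N'\ge N$.

Thus $N'=N$. By (E5), $\mathcal R$ is open and $\Phi$ is a biholomorphism onto $\mathcal R$. Finally, $G$ acts trivially on $\Omega$ and simply transitively on $\mathcal N$. So $\mathrm{sb}$ descends to a homeomorphism
$$\mathcal R/G\longrightarrow\Omega=\mathcal C+\mathrm i\,\mathcal Y(\mathbb R/2\pi\mathbb Z).$$
On the Hitchin component this is, by definition, the Bonahon–Dreyer map. ∎

**Remark.** Restricting to real points also reproves the theorem of Bonahon and Dreyer that their coordinates map the Hitchin component homeomorphically onto an open convex cone. They further describe this cone by transverse measures and show that it is polyhedral. That description is not part of the theorem of [MMMZ] proved here, and we neither use nor reprove it.
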